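# Anyons and the Exceptional Quantum Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the simple Lie algebras $\mathfrak g$ whose fermionic Schwinger construction can be deformed into a realization of $U_q(\mathfrak g)$ by bilinears in anyonic oscillators acting on the whole Fock space. They are exactly $A_r$, $B_r$, $C_r$, $D_r$ and $G_2$. For $G_2$ we use three anyons and one neutral fermion per lattice cell, and for $C_r$ we remove the occupancy constraint of the known construction. For $F_4$, $E_6$, $E_7$ and $E_8$ we prove that no such realization exists, whatever the finite number of oscillators, their mutual statistics and the range of the bilinears.

## 1. Introduction

The braid group governs both the statistics of particles in the plane [1] and the tensor products of representations of quantum groups [2]. Lerda and Sciuto [3] turned this analogy into a construction. They inserted two species of lattice anyons of statistics $\nu$ into Schwinger's bilinears for angular momentum [4] and obtained $SU(2)_q$ with $q=e^{i\pi\nu}$.

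Their result was extended to $SU(N)_q$ in [5], and to all classical series by Frau, R.-Monteiro and Sciuto [6] (see [7] for a review). For $C_r$ a Gutzwiller projection was needed, forbidding two anyons on the same site. Later work treated affine algebras and superalgebras of classical type [8], and anyons in the continuum [9]. Realizations by local $q$-oscillators [10], which have also been proposed for exceptional algebras [11], are a different matter.

The exceptional algebras were left open in [6]. It was suggested there that $E_6$ and $E_7$ could be realized, possibly with more anyons, and it was observed that the method cannot reach $G_2$, $F_4$ or $E_8$. We show that for unconstrained oscillators the dividing line lies elsewhere. With the definition given in section 2, our result is the following.

*The quantum group $U_q(\mathfrak g)$ of a simple Lie algebra has an anyonic Schwinger realization if and only if $\mathfrak g$ is of type $A_r$, $B_r$, $C_r$, $D_r$ or $G_2$.*

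The negative part is the harder one, because the oscillators may carry any representation of $\mathfrak g$, with any multiplicities and any exchange phases. It is similar in spirit to the classification of flat quantum symmetric and exterior algebras [12], which we do not use.

Section 2 fixes the setting and section 3 gives the constructions. In section 4 we extract from the quantum group relations a set of equations for the exchange phases. We apply them to integer spins in section 5, and to doublets in section 6, where the proof is completed. Section 7 contains some final comments.

## 2. Anyonic Oscillators and Schwinger Realizations

Let $c_u,c_u^\dagger$ be finitely many fermionic oscillators. The label $u$, called a *mode*, includes both position and species. We put $n_u=c_u^\dagger c_u-\frac12$ and $q^x=e^{i\pi\nu x}$. Given a real antisymmetric matrix $S$, we define disorder operators and two kinds of anyons by

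$$K_u=q^{\frac12\sum_wS_{uw}n_w},\qquad a_u=K_uc_u,\qquad \tilde a_u=K_u^{-1}c_u. \tag{2.1}$$

Then $a_ua_w=-q^{-S_{uw}}a_wa_u$, and the $\tilde a$'s braid with the opposite phase. An operator with a tilde anticommutes with one without a tilde when their modes differ, while

$$\{a_u,\tilde a_u^\dagger\}=K_u^2,\qquad \{\tilde a_u,a_u^\dagger\}=K_u^{-2}. \tag{2.2}$$

The anyons of type $\mathcal C$ and $\mathcal D$ of [3], with the background $\frac12$ introduced in [6], are of this form. Their disorder operators contain the angles $\Theta(\mathbf x,\mathbf y)$ and $\Theta(\mathbf y,\mathbf x)$ respectively. The symmetric part of $\Theta$ is removed from both by one conjugation with the exponential of a quadratic form in the $n_u$. The antisymmetric part is $\frac\pi2\epsilon(\mathbf x,\mathbf y)$, where $\epsilon=\pm1$ for $\mathbf x\gtrless\mathbf y$ in the ordering induced by the cuts, and $\epsilon=0$ at coincident points. Thus planar anyons with a symmetric statistics matrix $B$ correspond to $S_{uw}=\epsilon(u,w)B_{uw}$. We shall allow an arbitrary $S$.

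Let $\alpha_i$ be the simple roots of $\mathfrak g$, with short roots of square length 2. Put $d_i=\frac12(\alpha_i,\alpha_i)$, $q_i=q^{d_i}$ and $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. The relations of $U_q(\mathfrak g)$ are

$$[H_i,H_j]=0,\qquad [H_i,E_j^\pm]=\pm a_{ij}E_j^\pm,\qquad [E_i^+,E_j^-]=\delta_{ij}\frac{q_i^{H_i}-q_i^{-H_i}}{q_i-q_i^{-1}}, \tag{2.3}$$

together with the quantum Serre relations. For $q_i^2=1$ the fraction is read as a limit. The $H_i$ are primitive, and

$$\Delta(E_i^\pm)=E_i^\pm\otimes q_i^{H_i/2}+q_i^{-H_i/2}\otimes E_i^\pm . \tag{2.4}$$

For finite matrices depending continuously on $\nu$, the Serre relations follow from (2.3) by a standard argument. Up to a Cartan factor, the Serre expression in $E_i^+,E_j^+$ is a lowest weight vector of positive weight $2-a_{ij}$ for the quantum adjoint action of the $i$-th $sl_2$. It therefore vanishes when $q$ is not a root of unity, and by continuity for all $\nu$. The same holds for the $E^-$.

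By an *anyonic Schwinger realization* we mean a set of oscillators (2.1) and generators with the following properties.

1. $H_i=\sum_u\langle\lambda_u,\alpha_i^\vee\rangle n_u\neq0$, for some fixed weights $\lambda_u$.
2. $E_i^+$ is a linear combination of the bilinears $a_u^\dagger a_v$, $a_u^\dagger a_v^\dagger$, $a_ua_v$, and $E_i^-$ is a linear combination of the same bilinears in $\tilde a$. The coefficients depend continuously on $\nu$, and $E_i^-=(E_i^+)^\dagger$ at $\nu=0$.
3. The relations (2.3) hold on the whole Fock space for all $\nu$ in an interval around 0.

Terms linear in the anyons, such as those used for $B_r$ in [6], are included by adding a neutral fermion $c_0$ and multiplying by $\eta=c_0+c_0^\dagger$.

## 3. The Construction for the Classical Algebras and $G_2$

Divide the rows of a finite planar lattice into cells of consecutive points, and put one oscillator at each point. The oscillators in a cell are numbered in increasing order and carry weights $\lambda_a$. We choose

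$$S_{uw}=\epsilon(u,w)\,(\lambda_u,\lambda_w). \tag{3.1}$$

The difference from [6] is that oscillators in the same cell also braid with one another.

Let $E_i^\pm$ be a sum over cells $\mathbf x$ of bilinears of weight $\pm\alpha_i$. By (3.1), another cell $\mathbf y$ contributes to each such bilinear the factor $q_i^{-\epsilon(\mathbf x,\mathbf y)H_i(\mathbf y)/2}$. Hence

$$E_i^\pm=\sum_{\mathbf x}\ \prod_{\mathbf y<\mathbf x}q_i^{-H_i(\mathbf y)/2}\ \hat E_i^\pm(\mathbf x)\prod_{\mathbf y>\mathbf x}q_i^{H_i(\mathbf y)/2}, \tag{3.2}$$

where $\hat E_i^\pm$ are the generators of an isolated cell. This is the iterated coproduct (2.4), so it suffices to check (2.3) on one cell.

For $A_r$, $B_r$ and $D_r$ we take the usual mutually orthogonal weights. There are then no phases inside a cell, and the $\hat E_i^\pm$ are the ordinary fermionic generators. On a cell $H_i$ has eigenvalues $0,\pm1$, so (2.3) reduces to the undeformed relations. This recovers the results of [3,5,6].

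For the remaining cases we write

$$X_k^+=c_k^\dagger c_{k+1},\qquad X_k^-=(X_k^+)^\dagger,\qquad t_k=[X_k^+,X_k^-].$$

We display only $E_i^+$. One obtains $E_i^-$ by replacing $a_k^\dagger a_l$ with $\tilde a_l^\dagger\tilde a_k$ and $a_k^\dagger\eta$ with $\eta\tilde a_k$, keeping the coefficients.

For $C_r$ take $2r$ oscillators, with $\lambda_a=-\lambda_{2r+1-a}$ orthonormal for $a\le r$. The densities in a cell are

$$E_i^+(\mathbf x)=a_i^\dagger a_{i+1}+a_{2r-i}^\dagger a_{2r-i+1}\quad(i<r),\qquad E_r^+(\mathbf x)=q^{-1/2}a_r^\dagger a_{r+1}. \tag{3.3}$$

On an isolated cell $K_a=q^{n_{2r+1-a}/2}$ and $K_{2r+1-a}=q^{-n_a/2}$ for $a\le r$. This gives

$$\hat E_i^\pm=X_i^\pm q^{t_{2r-i}/2}+q^{-t_i/2}X_{2r-i}^\pm\quad(i<r),\qquad \hat E_r^\pm=X_r^\pm, \tag{3.4}$$

with $H_i=t_i+t_{2r-i}$ and $H_r=t_r$. Foldings of this kind are familiar from the Fock representations of quantum affine algebras [13].

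For $G_2$ let $\alpha_1$ be the short root. Take the neutral fermion and three anyons of weights

$$\lambda_1=2\alpha_1+\alpha_2,\qquad\lambda_2=\alpha_1+\alpha_2,\qquad\lambda_3=\alpha_1.$$

Then $(\lambda_a,\lambda_a)=2$, $(\lambda_1,\lambda_2)=(\lambda_1,\lambda_3)=1$ and $(\lambda_2,\lambda_3)=-1$. We set

$$E_1^+(\mathbf x)=q^{1/2}a_1^\dagger a_2+a_3^\dagger\eta,\qquad E_2^+(\mathbf x)=q^{-1/2}a_2^\dagger a_3 . \tag{3.5}$$

On an isolated cell $K_1=q^{-(n_2+n_3)/2}$, $K_2=q^{(n_1+n_3)/2}$ and $K_3=q^{(n_1-n_2)/2}$. Defining in this case $X_3^+=c_3^\dagger\eta$, so that $t_3=2n_3$, we find

$$\hat E_1^\pm=X_1^\pm q^{t_3/2}+q^{-t_1/2}X_3^\pm,\qquad \hat E_2^\pm=X_2^\pm, \tag{3.6}$$

with $H_1=t_1+t_3$ and $H_2=t_2$.

Eqs. (3.4) and (3.6) can be checked together. The commutators with the $H_i$ are fixed by the weights. Each $t_k$ has eigenvalues in $\{0,\pm1\}$, so $(X_k^\pm,t_k)$ represents $U_q(sl_2)$ for every value of the deformation parameter. Each $\hat E_i^\pm$ is either one such generator or the coproduct of two commuting ones. This proves the last relation in (2.3) for $i=j$.

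For $i\ne j$, take a term of $\hat E_i^+$ and a term of $\hat E_j^-$. If they have no mode in common they commute, because $a$ and $\tilde a$ anticommute. If they share a mode, they contain the same operator $c_k$ or the same operator $c_k^\dagger$, and both products vanish.

Therefore *$U_q(C_r)$ and $U_q(G_2)$ have anyonic Schwinger realizations on every such lattice and for every $\nu$, with no constraint on the occupation numbers.* For $G_2$ and $q$ not a root of unity, a cell carries two copies of $\mathbf 7\oplus\mathbf 1$. Hence every irreducible representation with dominant integral highest weight occurs on a large enough lattice.

## 4. Equations for the Exchange Phases

We now consider an arbitrary realization. At $\nu=0$ the span $W$ of all $c_u^\dagger$ and $c_u$ is a non-trivial unitary $\mathfrak g$-module, with weights $\pm\lambda_u$. We may interchange $c_u$ and $c_u^\dagger$ for any $u$. This only reverses the signs of $n_u$, of $\lambda_u$, and of the $u$-th row and column of $S$.

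Let $J$ be a set of simple roots, and $\mu$ a weight of $W$ outside their span. The cosets $\pm\mu+\mathbb ZJ$ are disjoint, so we can arrange that no $\lambda_u$ lies in $-\mu+\mathbb ZJ$. We call the set $L$ of modes with $\lambda_u\in\mu+\mathbb ZJ$ a *layer*. For $\alpha_i\in J$, conservation of weight shows that any term of $E_i^+$ involving a mode of $L$ has the form $a_v^\dagger a_u$ with $u,v\in L$.

For $X\subset L$ let $V_X$ be the space with orthonormal basis $|u\rangle$, $u\in X$. The coefficients of these terms at $\nu=0$ form matrices $e_i$ and $f_i=e_i^\dagger$ on $V_L$, which represent the undeformed generators. We put

$$P_u=|u\rangle\langle u|,\qquad \sigma_w=\sum_uS_{uw}P_u,\qquad \mathbf S=\sum_w\sigma_w\otimes P_w=-\sum_uP_u\otimes\sigma_u ,$$

and write $\mathbf S_{YX}$ for the restriction of $\mathbf S$ to $V_Y\otimes V_X$.

Fix $i$ and drop this index from $e_i$, $f_i$ and $d_i$. Let $m_u$ be the eigenvalues of $h=[e,f]$. A *link* $\ell$ is a pair of modes $\ell^-\to\ell^+$ for which $b_\ell=|e_{\ell^+\ell^-}|^2$ is non-zero. The map $\operatorname{ad}\sigma_w$ multiplies the corresponding entry of $e$ by

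$$\rho_{\ell w}=S_{\ell^+w}-S_{\ell^-w}.$$

Write $q=e^{-\hbar}$. From (2.1), up to a numerical factor tending to 1 with $\hbar\to0$,

$$[a_v^\dagger a_u,\tilde a_u^\dagger\tilde a_v]=(n_v-n_u)\exp\Big(\hbar\sum_{w\ne u,v}(S_{vw}-S_{uw})n_w\Big).$$

We expand the diagonal part of $[E_i^+,E_i^-]$ in products of distinct $n_w$, using $e^{xn}=\cosh\frac x2+2n\sinh\frac x2$. A product of $k$ factors, all in $L$, receives contributions only from terms inside $L$. Divide its coefficient by $\hbar^{k-1}$ and let $\hbar\to0$, on both sides of (2.3). The resulting equations are summarized by a polynomial identity in variables $x_w$, $w\in L$:

$$\sum_\ell b_\ell\,(x_{\ell^+}-x_{\ell^-})\prod_{w\ne\ell^\pm}(1+\rho_{\ell w}x_w)=\frac1{2d}\Big[\prod_w(1+d\,m_wx_w)-\prod_w(1-d\,m_wx_w)\Big]. \tag{4.1}$$

Next let $\alpha_i,\alpha_j\in J$, possibly equal. The part of $[E_i^+,E_j^-]$ that moves a particle from $v'$ to $v\neq v'$ in $L$ must vanish. By (2.2) it comes from

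$$[a_v^\dagger a_u,\tilde a_u^\dagger\tilde a_{v'}]=a_v^\dagger K_u^2\,\tilde a_{v'},\qquad [a_t^\dagger a_{v'},\tilde a_v^\dagger\tilde a_t]=-\tilde a_v^\dagger K_t^{-2}a_{v'} .$$

After multiplication by $K_{v'}K_v^{-1}$, the disorder factors become $(K_u/K_v)^2$ and $(K_{v'}/K_t)^2$. The coefficient of $c_v^\dagger c_{v'}n_{w_1}\cdots n_{w_k}$, divided by $\hbar^k$, gives in the limit

$$\big[\operatorname{ad}\sigma_{w_1}\cdots\operatorname{ad}\sigma_{w_k}(e_i),\,f_j\big]_{vv'}=0\qquad(v,v',w_1,\dots,w_k\ \text{distinct}). \tag{4.2}$$

Eqs. (4.1) and (4.2) are all that we retain of the quantum group.

Let $C$ be the Casimir operator of the adjoint action of $(e,f,h)$ on matrices, with eigenvalue $s(s+1)$ on spin $s$. On a matrix of weight zero it acts as $Cx=[f,[e,x]]=[e,[f,x]]$. It therefore preserves hermiticity there, and $Cx=0$ is equivalent to $[e,x]=0$. We denote by $\Pi$ the projection onto the non-zero spins. It is a polynomial in $C$ without constant term.

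The coefficient of $x_ux_w$ in (4.1) gives $(C\sigma_w)_{uu}+(C\sigma_u)_{ww}=0$ for $u\ne w$. (A link between $u$ and $w$ cancels from this sum because $S$ is antisymmetric.) By (4.2), $(C\sigma_w)_{vv'}=0$ for distinct $v,v',w$. Together these say that

$$(C\otimes1-1\otimes C)\,\mathbf S\ \text{ has zero diagonal block on }V_Y\otimes V_X\text{ whenever }X\cap Y=\emptyset. \tag{4.3}$$

Call a set of modes *closed* if it is a union of connected components of the graph of links. For closed $X$ the polynomial

$$p(z)=\prod_{w\in X}(1+z\,d\,m_w)$$

is even. In (4.1) put $x_w=z+\xi_w$ on $X$ and $x_w=0$ elsewhere. The terms linear in $\xi$ give

$$\sum_{\ell\subset X}b_\ell(\xi_{\ell^+}-\xi_{\ell^-})\prod_{w\in X,\ w\ne\ell^\pm}(1+z\rho_{\ell w})=p(z)\sum_{w\in X}\frac{m_w\xi_w}{1-z^2d^2m_w^2}. \tag{4.4}$$

Finally let $Y$ be closed and disjoint from $X$, and consider $e(z)=\prod_{w\in X}(1+z\operatorname{ad}\sigma_w)\,e$ on $V_Y$. Put $x_w=z$ on $X$ in (4.1), and keep the terms linear in the variables of $Y$. They show that $[e(z),f]$ and $p(z)h$ have the same diagonal. By (4.2) they are equal. Since $\operatorname{ad}f$ is injective on matrices of weight 2, we get $e(z)=p(z)e$, that is

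$$\prod_{w\in X}(1+z\rho_{\ell w})=p(z)\qquad\text{for every link }\ell\subset Y. \tag{4.5}$$

## 5. The Obstruction for Integer Spins

In this section we prove the following statement.

**(I)** *Let $\alpha_i,\alpha_j$ be orthogonal simple roots, and $\mu$ a weight of $W$ outside their span. If $\langle\mu,\alpha_i^\vee\rangle$ is even and non-zero, then $\langle\mu,\alpha_j^\vee\rangle=0$.*

Suppose not. After a reflection we may assume $\langle\mu,\alpha_j^\vee\rangle>0$. We work in the layer of $\mu$ for $J=\{\alpha_i,\alpha_j\}$, where all $m_u$ are even. Let $X$ be the connected component, for the links of $e=e_i$, of a mode of weight $\mu$. Let $Y$ be the closed set of modes with weights in $\mu-\alpha_j+\mathbb Z\alpha_i$. The map $\phi=f_j$ embeds $V_X$ into $V_Y$ and commutes with $e$ and $f$. We shall use it to carry (4.5) from $Y$ back to $X$, where it conflicts with (4.4).

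Let $w\in X$. By (4.2), the matrix $[[\sigma_w,e],\phi]$ is supported on the row and the column of $w$:

$$[[\sigma_w,e],\phi]=|\zeta\rangle\langle w|+|w\rangle\langle\zeta'| .$$

Applying $\operatorname{ad}f\operatorname{ad}e_j$ gives $C_iC_j\sigma_w$, which is hermitian. Its blocks on the weight spaces $\lambda_w+\alpha_i-\alpha_j$ and $\lambda_w-\alpha_j$ come only from the first term. They are

$$|\zeta\rangle\,\big(e\phi|w\rangle\big)^\dagger\qquad\text{and}\qquad -f|\zeta\rangle\,\big(\phi|w\rangle\big)^\dagger .$$

Hermiticity of the second shows that $f|\zeta\rangle$ is a multiple of $\phi|w\rangle$.

If $e|w\rangle=0$, then $\phi|w\rangle$ is orthogonal to the image of $f$, so $f|\zeta\rangle=0$. As $\zeta$ has positive weight $m_w+2$, it vanishes, and we put $\gamma_w=0$. If $e|w\rangle\neq0$, the first block gives $|\zeta\rangle=-\gamma_w\,\phi e|w\rangle$ for some number $\gamma_w$. In both cases

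$$[\sigma_w,e]\,\phi=\phi\,\big([\sigma_w,e]-\gamma_w\,eP_w\big)\quad\text{on }V_X. \tag{5.1}$$

Moreover, if $\gamma_w\ne0$, then $|w\rangle$ is an eigenvector of $fe$, and hence of $ef$.

By (4.3), the span of the matrices $\sigma_w|_{V_Y}$, $w\in X$, is stable under $C$. So $\sigma'_w=\Pi(\sigma_w|_{V_Y})$ is diagonal. It has the same commutator with $e$ as $\sigma_w$, and thus gives the same numbers $\rho_{\ell w}$ on the links of $Y$.

By (5.1), the block of $\sigma'_w$ from $\phi V_X$ to its orthogonal complement commutes with $e$. This block has no spin zero part, so it vanishes. Hence $\sigma'_w\phi=\phi\,\tau_w$ for certain commuting matrices $\tau_w$ on $V_X$. With $\mathbf T=\sum_{w\in X}\tau_w\otimes P_w$, eqs. (5.1) and (4.3) become

$$[\tau_w,e]=[\sigma_w,e]-\gamma_weP_w,\qquad (C\otimes1)\mathbf T=(1\otimes C)\mathbf T,\qquad \Pi\tau_w=\tau_w . \tag{5.2}$$

In particular $C$ maps the span $\mathcal T$ of the $\tau_w$ onto itself. Also, for any polynomial $Q$ in variables indexed by $X$,

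$$Q\big((\rho_{\ell w})_w\big)=0\ \text{ for all }\ell\subset Y\quad\Longrightarrow\quad Q\big((\operatorname{ad}\tau_w)_w\big)\,e=0\ \text{ on }V_X. \tag{5.3}$$

*Suppose first that all $\gamma_w$ vanish.* Then $\tau_w=\Pi(\sigma_w|_{V_X})$, and (5.2) gives $\mathbf T=(\Pi\otimes\Pi)\mathbf S_{XX}$. So $\mathbf T$ is odd under the exchange of its two factors. Its second factor is diagonal, and therefore the $\tau_w$ are diagonal too.

By (5.2) and (5.3), eq. (4.5) now holds also for the links of $X$. The two endpoints of such a link give the same factor, since $\rho_{\ell\ell^+}=\rho_{\ell\ell^-}=S_{\ell^+\ell^-}$. Eq. (4.4) with $\xi_w=m_w$ becomes

$$\sum_{\ell\subset X}\frac{2b_\ell}{(1+zS_{\ell^+\ell^-})^2}=\sum_{w\in X}\frac{m_w^2}{1-z^2d^2m_w^2}.$$

All residues of the left side vanish, while the right side has simple poles. This is a contradiction.

*Suppose now that some $\gamma_w$ is non-zero.* By (5.2),

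$$\sum_w\gamma_w\,eP_w\otimes P_w=(\operatorname{ad}e\otimes1)(\mathbf T-\mathbf S_{XX}).$$

Apply $C\otimes1-1\otimes C$. Take the block in which the first factor maps weight $m+2$ to weight $m+4$ and the second acts on weight $m$. The right side gives zero, by (5.2) and (4.3). On the left only the terms $-exf-fxe$ of $Cx$ contribute. Letting the first factor act on a mode $v\in X$ with $m_v=m+2$, we obtain

$$\sum_{w}\gamma_wf_{wv}\;e^2|w\rangle\otimes P_w=\gamma_v\;e|v\rangle\otimes fP_ve . \tag{5.4}$$

Among the modes with $\gamma\ne0$ choose one of least weight, and call it $0$. By (5.4), $f|0\rangle=0$. Its weight is therefore $-k$, with $k\ge2$ even.

Eq. (5.4) also lets us move upwards. Let $\gamma_w\ne0$ and $e^2|w\rangle\ne0$, and choose $v$ with $f_{wv}\ne0$. The left side is non-zero, so $\gamma_v\ne0$ and $fP_ve$ is diagonal. Hence $f|v\rangle\propto|w\rangle$. As $|v\rangle$ is an eigenvector of $ef$, also $e|w\rangle\propto|v\rangle$.

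Applied to $w=0$, this gives a mode $1$ with $\gamma_1\neq0$ and

$$e|0\rangle\propto|1\rangle,\qquad f|1\rangle\propto|0\rangle .$$

If $k>2$ we can apply it again, and only one link leaves the mode $1$.

For $\tau\in\mathcal T$ the matrix $[e,\tau]$ is supported on links, so $(C\tau)|0\rangle=f[e,\tau]|0\rangle\propto|0\rangle$. Since $C\mathcal T=\mathcal T$, the vector $|0\rangle$ is an eigenvector of every $\tau\in\mathcal T$. So is $|1\rangle$, because $[e,\tau]|0\rangle\propto|1\rangle$.

Define numbers $r_w$ by $[\tau_w,e]|0\rangle=r_w\,e|0\rangle$. By (5.3) they satisfy every polynomial relation that holds for the $\rho_{\ell w}$ on all links of $Y$. In particular $\prod_{w\in X}(1+zr_w)=p(z)$. For $w\ne0$ they equal the $\rho_{\ell w}$ of the link $0\to1$, which has $b_\ell=k$. So (4.4) with $\xi_w=\delta_{w0}$ gives

$$\prod_{w\ne0,1}(1+zr_w)=\frac{p(z)}{1-z^2d^2k^2}.$$

Comparing the two products, we find

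$$r_0r_1=-d^2k^2. \tag{5.5}$$

We now compute $r_0r_1$ in a second way. First, $\rho_{\ell0}$ takes the same value on all links leaving $1$. For $k>2$ there is only one such link. For $k=2$, consider

$$(C\tau_0)|1\rangle=f[e,\tau_0]|1\rangle-[e,\tau_0]f|1\rangle .$$

The left side and the last term are multiples of $|1\rangle$, and $f$ is injective on weight 2. So $[e,\sigma_0]|1\rangle=[e,\tau_0]|1\rangle$ is a multiple of $e|1\rangle$, which is the assertion.

The coefficient of $x_0x_1$ in (4.1) says that $\sum b_\ell\rho_{\ell0}=0$, summed over the links leaving $1$. The common value is therefore zero. Consequently no link of $X$ contributes to the coefficient of $x_0x_1x_u$ for $u\in Y$. That coefficient, together with (4.2), gives

$$[\operatorname{ad}\sigma_0\operatorname{ad}\sigma_1(e),f]=d^2m_0m_1\,h\quad\text{on }V_Y.$$

Injectivity of $\operatorname{ad}f$ yields $\rho_{\ell0}\rho_{\ell1}=d^2m_0m_1$ on every link of $Y$. Hence

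$$r_0r_1=d^2k(k-2). \tag{5.6}$$

Eqs. (5.5) and (5.6) agree for positive $k$ only when $k=1$. Since $k\ge2$, statement (I) is proved.

## 6. The Obstruction for Doublets and the Algebras $F_4$, $E_6$, $E_7$, $E_8$

Statement (I) leaves room for oscillators that are doublets under two commuting $sl_2$'s. This does happen, in quantum skew Howe duality [14]. We now show that it is restricted in two ways.

**(II)** *If a layer for two orthogonal simple roots $\alpha_i,\alpha_j$ consists of copies of $(\mathbf 2,\mathbf 2)$, then $d_i=d_j$. No layer for a subdiagram $A_3$ consists of copies of the representation $\mathbf 6$.*

Both kinds of layer contain a square of weights

$$\mu_1,\qquad \mu_2=\mu_1+\alpha_i,\qquad\mu_3=\mu_1+\alpha_j,\qquad\mu_4=\mu_1+\alpha_i+\alpha_j ,$$

where for $A_3$ the roots $\alpha_i,\alpha_j$ are the two ends of the diagram. The raising operators identify all weight spaces of the layer unitarily with one space $M$.

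Let $\mathcal D_a\subset\operatorname{End}M$ be the algebra of matrices that are diagonal in the modes of weight $\mu_a$. These algebras need not coincide, and we put $\mathcal A_{ab}=\mathcal D_a\cap\mathcal D_b$. The blocks of $\mathbf S$ are operators $\mathbf S_{ab}\in\mathcal D_a\otimes\mathcal D_b$. Denoting by a bar the exchange of the two factors of $M\otimes M$, we have $\overline{\mathbf S_{ab}}=-\mathbf S_{ba}$.

Apply (4.3) for $\alpha_i$, with $Y$ the modes of weights $\mu_1,\mu_2$ and $X$ those of weights $\mu_3,\mu_4$. Only spins 0 and 1 occur in each factor, and (4.3) forces them to be equal. So

$$\mathbf S_{YX}=s_0\,(1\otimes1)+\tfrac12\,s\,(h\otimes h),$$

with $s_0$ and $s$ acting on $M\otimes M$. The second term equals both $\frac12(C\otimes1)\mathbf S_{YX}$ and $\frac12(1\otimes C)\mathbf S_{YX}$, so it is diagonal in both factors. This means $s\in\mathcal A_{12}\otimes\mathcal A_{34}$.

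Each eigenvalue $\kappa$ of $s$ thus belongs to a connected component of $Y$ and a connected component of $X$, and for these $\rho_{\ell w}=\kappa m_w$. Eq. (4.5) for the two components gives $\kappa^2=d_i^2$. Repeating the argument for $\alpha_j$, we have

$$\begin{aligned}
s&=\mathbf S_{24}-\mathbf S_{14}\in\mathcal A_{12}\otimes\mathcal A_{34},& s^2&=d_i^2,&\mathbf S_{14}&=\mathbf S_{23},\\
s'&=\mathbf S_{34}-\mathbf S_{14}\in\mathcal A_{13}\otimes\mathcal A_{24},& s'^2&=d_j^2,&\mathbf S_{14}&=\mathbf S_{32}.
\end{aligned} \tag{6.1}$$

The last column shows that $\mathbf S_{14}$ is odd under the bar, as is $\mathbf S_{44}$.

Now use (4.2) for $e_i$ and $f_j$, with a single mode $w$ of weight $\mu_4$. It gives $\mathbf S_{24}+\mathbf S_{34}=\mathbf S_{14}+\mathbf S_{44}$. Hence $s+s'=\mathbf S_{44}-\mathbf S_{14}$ is odd, that is

$$s+\bar s=-(s'+\bar s'). \tag{6.2}$$

Let $\mathcal M$ be the $*$-algebra generated by $\mathcal A_{12}$ and $\mathcal A_{34}$, and $\mathcal N$ the one generated by $\mathcal A_{13}$ and $\mathcal A_{24}$. They commute, because each algebra of the first pair lies in a common $\mathcal D_a$ with each algebra of the second. By (6.2), $s+\bar s$ belongs to $\mathcal Z\otimes\mathcal Z$, where $\mathcal Z=\mathcal M\cap\mathcal N$ is central in both.

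Restrict everything to a joint eigenspace of $\mathcal Z$ in $M$, the same in both factors. There $s+\bar s=2\kappa$ is a number, and $s'+\bar s'=-2\kappa$. For the restricted algebras, $s=2\kappa-\bar s$ lies both in $\mathcal A_{12}\otimes\mathcal A_{34}$ and in $\mathcal A_{34}\otimes\mathcal A_{12}$. It therefore lies in the tensor square of their intersection, which is commutative.

If $\psi$ is a joint eigenvector of this intersection, then $\psi\otimes\psi$ is an eigenvector of $s$ and of $\bar s$ with the same eigenvalue. That eigenvalue must be $\kappa$. The same argument applies to $s'$, and so

$$d_i^2=\kappa^2=d_j^2. \tag{6.3}$$

This proves the first part of (II). It also shows that $s\ne s'$, since otherwise $\kappa=0$.

In the $\mathbf 6$ of $A_3$ there is a further weight $\mu_5=\mu_4+\alpha_k$, where $\alpha_k$ is the middle root. By (4.3), if the modes in one factor of $\mathbf S_{YX}$ are singlets, the other factor is invariant. The weights $\mu_2,\mu_3$ are singlets for $\alpha_k$, and $\mu_5$ is a singlet for $\alpha_i$ and $\alpha_j$. Thus

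$$\mathbf S_{24}=\mathbf S_{25}=\mathbf S_{15}=\mathbf S_{35}=\mathbf S_{34}.$$

This says $s=s'$, a contradiction, and (II) is proved.

We can now treat the exceptional algebras. A realization for $E_7$ or $E_8$ contains one for $E_6$, so let $\mathfrak g$ be $F_4$ or $E_6$. We first deduce from (I) that

$$|\langle\mu,\alpha^\vee\rangle|\le1\quad\text{for every root }\alpha\text{ and every weight }\mu\notin\mathbb R\alpha\text{ of }W. \tag{6.4}$$

Consider the roots $\beta$ orthogonal to $\alpha$, keeping for $F_4$ only those whose length differs from that of $\alpha$. They form a system of type $A_5$ for $E_6$ and of type $A_3$ for $F_4$, and they span $\alpha^\perp$. Their reflections fix $\alpha$ and permute them transitively. So each pair $(\alpha,\beta)$ is Weyl conjugate to a pair of orthogonal simple roots.

A weight $\mu\notin\mathbb R\alpha$ has non-zero product with some such $\beta$. Writing $\beta$ as a sum of two roots of the same system, we find a second one, not proportional to the first. For at least one of the two, $\mu$ lies outside the span of $\alpha$ and $\beta$. By (I), $\langle\mu,\alpha^\vee\rangle$ cannot be even and non-zero.

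If (6.4) failed, we could therefore move along the $\alpha$-string to a weight $\mu\notin\mathbb R\alpha$ with $\langle\mu,\alpha^\vee\rangle=3$. Every root of $F_4$ or $E_6$ lies in several subsystems $A_2$. Choose one containing $\alpha$ whose plane does not contain $\mu$, and write $\alpha=\beta+\beta'$ in it. One of the two summands, say $\beta$, has positive product with $\mu$. Then $\mu-\beta$ is a weight outside $\mathbb R\alpha$ with $\langle\mu-\beta,\alpha^\vee\rangle=2$, which has just been excluded. This proves (6.4).

We use Bourbaki's numbering of the simple roots. Every non-trivial $F_4$-module has all short roots among its weights. Take

$$\alpha_1=\varepsilon_2-\varepsilon_3,\qquad\alpha_3=\varepsilon_4,\qquad \mu=\tfrac12(\varepsilon_1+\varepsilon_2-\varepsilon_3+\varepsilon_4).$$

The weight $\mu$ lies outside the span of these two orthogonal roots and has labels $(1,1)$. By (6.4) its layer consists of copies of $(\mathbf 2,\mathbf 2)$. As $\alpha_1$ is long and $\alpha_3$ is short, this contradicts (II).

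Every non-trivial $E_6$-module has one of the fundamental weights $\omega_1,\omega_6,\omega_2$ among its weights. Their Weyl orbits contain, respectively,

$$\omega_4-\omega_3,\qquad\omega_4-\omega_5,\qquad\omega_4-\omega_2 .$$

These have labels $(0,1,0)$ on the $A_3$ subdiagrams $\{2,4,5\}$, $\{2,4,3\}$ and $\{3,4,5\}$. Their square lengths are $\frac43$, $\frac43$ and $2$, while their projections on the span of the subdiagram have square length 1. So each lies outside that span and defines a layer.

By (6.4), every irreducible component of this layer is minuscule or trivial. All of them lie in the class of $(0,1,0)$ modulo the root lattice of $A_3$, so all are copies of $\mathbf 6$. This again contradicts (II).

Hence *$U_q(F_4)$, $U_q(E_6)$, $U_q(E_7)$ and $U_q(E_8)$ have no anyonic Schwinger realization.* Together with section 3, this proves the classification stated in the introduction.

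## 7. Conclusions

The construction of [3] extends, with unconstrained oscillators, to the four classical series and to $G_2$, and to no other simple Lie algebra. In particular, adding more anyons does not help for $E_6$ and $E_7$.

The obstruction disappears if one accepts the constraint used for $C_r$ in [6]. Take any finite-dimensional $U_q(\mathfrak g)$-module $V$ with a basis of weights $\lambda_a$. Put $\dim V$ oscillators on each site, with $S=\epsilon(\mathbf x,\mathbf y)(\lambda_a,\lambda_b)$. Use the $q$-dependent matrices of $V$ as the coefficients of $a_a^\dagger a_b$ and $\tilde a_a^\dagger\tilde a_b$. These bilinears preserve the subspace with at most one particle per site, and there eq. (3.2) is the coproduct of copies of $\mathbf 1\oplus V$. So every $U_q(\mathfrak g)$ is realized on that subspace, and the expectation of [6] for $E_6$ and $E_7$ holds in this constrained sense.

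Our impossibility proof concerns finite systems and families of realizations connected to the fermionic point $\nu=0$. It does not cover isolated values of $\nu$, generators of higher degree in the oscillators, or boson-based anyons.
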